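\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\CC}{{\bf C}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dcb}{\mathrm{d}_{\mathrm{cb}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\jcst}{$JC^*$-triple}

\begin{document}

\title[Completely bounded maps between spaces of creation operators]
{Completely bounded maps and distances between Hilbertian spaces of creation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The completely bounded norm of an arbitrary linear map between two of the operator spaces $H_n^k$ of Neal and Russo is calculated in terms of its singular values. The completely bounded Banach-Mazur distance is determined for every pair of separable Hilbertian $JC^*$-triples. The distance from the operator space dual of $H_n^k$ to $H_n^{n-k+1}$ is shown to be $\min(k,n-k+1)$, and the distance from the dual of any $n$-dimensional Hilbertian $JC^*$-triple to any other such triple is found either exactly or to within a factor $1.016$.
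\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

By a theorem of Friedman and Russo \cite{FriRus85}, the range of a contractive projection on a $C^*$-algebra is isometric to a \jcst, that is, a closed space of operators stable under $a\mapsto aa^*a$. In studying the operator space structure of such ranges, Neal and Russo \cite{NeaRus03} found $n$-dimensional Hilbertian spaces $H_n^1,\ldots,H_n^n$ leading from the column space $C_n$ to the row space $R_n$. They proved that every $n$-dimensional Hilbertian \jcst\ is completely isometric to an intersection $H_n^S=\bigcap_{k\in S}H_n^k$. In \cite{NeaRus06} they showed that $H_n^k$ is homogeneous, realized it by creation operators, and obtained
\[
\dcb(H_n^k,C_n)=\sqrt{kn/(n-k+1)}.
\]
They asked for the distance from $H_n^k$ to $H_n^l$, for the dual of $H_n^k$, and for distances in infinite dimensions.

The closest later work is that of Neal, Ricard and Russo \cite{NeaRicRus06}. They classified the separable infinite-dimensional Hilbertian \jcst s, and computed the distances among the basic ones, $H_\infty^{m,R}$, $H_\infty^{m,L}$ and $\Phi$. The finite values have the form $\sqrt{(m+1)/(k+1)}$. Bunce and Timoney \cite{BunTim11} proved that distinct structures of this kind on a Hilbert space are never completely isometric.

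A distance between homogeneous Hilbertian spaces involves only the formal identity. In this paper we treat all linear maps. If $u:H_n^k\to H_m^l$ has singular values $s_1\ge s_2\ge\cdots$, we show (Theorem~\ref{thm:1}) that
\[
\|u\|_{\cb}^2=\max\Big\{s_1^2,\ \frac{s_1^2+\cdots+s_l^2}{k},\
\frac{s_1^2+\cdots+s_{m-l+1}^2}{n-k+1}\Big\}.
\]
So the completely bounded norm is attained on rows and columns, which is a result of Mathes \cite{Mathes94} when one of the spaces is a row or column space. The formula contains both the homogeneity theorem and the distance theorem of \cite{NeaRus06}. It extends to maps $H_n^S\to H_m^T$ precisely when $S$ is an interval. For other $S$ we find the norm only up to universal constants (Proposition~\ref{prop:gap}).

Theorem~\ref{thm:2} gives $\dcb(H_n^S,H_n^T)$ exactly for all $S$ and $T$, and Corollary~\ref{cor:inf} does the same in infinite dimensions. The case of two singletons answers \cite[Problem 1]{NeaRus06}. That case is the finite-dimensional counterpart of the computation in \cite{NeaRicRus06}, and we claim no priority for it.

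Finally we turn to duals. Since $C_n^*=R_n$, it is natural to compare $(H_n^k)^*$ with $H_n^{n-k+1}$. We show that the formal identity from the second space to the first is completely contractive, and that their distance is exactly $\min(k,n-k+1)$. Theorem~\ref{thm:3} gives $\dcb((H_n^S)^*,H_n^T)$ for all $S,T$, exactly in a wide range and within a factor $1.016$ elsewhere. We do not obtain a concrete model of the dual, but we show that it is far from every $H_n^T$ when $k$ and $n-k$ are large.

We refer to \cite{Pisier03} for operator spaces. Recall that $E$ is {\it homogeneous} if $\|u\|_{\cb}=\|u\|$ for all $u:E\to E$, and that $\dcb(E,F)$ is the infimum of $\|u\|_{\cb}\|u^{-1}\|_{\cb}$ over isomorphisms $u:E\to F$. For a map between Hilbert spaces put $\|u\|_{(p)}=(s_1^2+\cdots+s_p^2)^{1/2}$, the singular values being completed by zeros.

Write $[n]=\{1,\ldots,n\}$ and $k'=n+1-k$. The space $\wedge^j\CC^n$ has the usual orthonormal basis $e_B$, where $B\subset[n]$ and $|B|=j$. Let $c_i\xi=e_i\wedge\xi$, and let $c_i^k:\wedge^{k-1}\CC^n\to\wedge^k\CC^n$ be the restriction of $c_i$. Following \cite[Lemma 2.1]{NeaRus06}, we take $H_n^k$ to be the span of $c_1^k,\ldots,c_n^k$. For nonempty $S\subset[n]$, the space $H_n^S$ has the orthonormal basis $c_i^S=\bigoplus_{k\in S}c_i^k$. It is homogeneous, and $H_n^{[n]}$ is the space $\Phi_n$ of \cite[9.3]{Pisier03}. The symbol $\id$ denotes the map matching the distinguished bases of two spaces. For $E=H_n^S$ put
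\[
i_R(E)=\max S,\qquad i_L(E)=n+1-\min S .
\]

Three elementary facts will be used. First,
\begin{equation}\label{eq:diag}
\sum_i t_i\,c_ic_i^*e_B=\Big(\sum_{i\in B}t_i\Big)e_B,\qquad
\sum_i t_i\,c_i^*c_ie_B=\Big(\sum_{i\notin B}t_i\Big)e_B .
\end{equation}
In particular $\sum c_i^kc_i^{k*}=kI$ and $\sum c_i^{k*}c_i^k=k'I$. Second, for matrices $a_i$,
\begin{equation}\label{eq:op}
\Big\|\sum a_i\otimes c_i^{k'}\Big\|=\Big\|\sum a_i^t\otimes c_i^{k}\Big\|.
\end{equation}
Indeed, after composition with the Hodge unitary, the $(J,I)$-entry of $c_i^k$ is the coefficient of $e_{[n]}$ in $e_i\wedge e_I\wedge e_J$. Interchanging $I$ and $J$ gives the matrix for $c_i^{k'}$, times a sign depending only on $n$ and $k$. Third,
\begin{equation}\label{eq:cs}
\Big\|\sum x_i\otimes y_i\Big\|^2\le\Big\|\sum x_ix_i^*\Big\|\,\Big\|\sum y_i^*y_i\Big\| .
\end{equation}
Equality holds if $y_i=\overline{x_i}$ and both $\sum x_ix_i^*$ and $\sum x_i^*x_i$ are scalar matrices, as one sees by applying $z\mapsto\sum x_izx_i^*$ to the identity matrix.

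Section~\ref{sec:1} contains the calculation of completely bounded norms, and section~\ref{sec:2} the distances and the infinite-dimensional spaces. Section~\ref{sec:3} deals with duals and closes with the questions left open.

\section{Completely bounded maps between the spaces $H_n^k$}\label{sec:1}

We shall dilate a diagonal map $H_n^k\to H_n^l$ by removing $d=l-k$ particles at random, with suitable weights. Given $w_1,\ldots,w_n>0$, write
\[
w_A=\prod_{i\in A}w_i,\qquad Z_j(B)=\sum_{A\subset B,\ |A|=j}w_A .
\]
The choice of weights in the next lemma is the one known in statistics as rejective, or maximum entropy, sampling \cite{Hajek64,CheDemLiu94}.

\begin{lemma}\label{lem:weights}
Let $1\le k\le l\le n$ and $d=l-k$. Suppose that $1>s_1\ge\cdots\ge s_n>0$ and $s_1^2+\cdots+s_l^2\le k$. Then there are $w_1,\ldots,w_n>0$ such that
\[
Z_d(L\setminus\{i\})\ge s_i^2\,Z_d(L)\qquad\text{whenever } i\in L\subset[n],\ |L|=l .
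\]
\end{lemma}

\begin{proof}
If $d=0$, then $Z_d\equiv1$. Let $d\ge1$, and for $i\le l$ put
\[
\pi_i=\frac{d\,(1-s_i^2)}{\sum_{j\le l}(1-s_j^2)} .
\]
Then $0<\pi_1\le\cdots\le\pi_l<1$, $\sum\pi_i=d$ and $\pi_i\le1-s_i^2$. Consider the function
\[
\varphi(t)=\log\sum_{A\subset[l],\ |A|=d}\exp\Big(\sum_{i\in A}t_i\Big)-\sum_{i\le l}\pi_it_i,
\qquad t\in{\bf R}^l .
\]
It is unchanged when a constant is added to all the $t_i$. If $A$ indexes the $d$ largest coordinates and $t_*$ is the least of these, then
\[
\varphi(t)\ge\sum_{i\in A}(1-\pi_i)(t_i-t_*)+\sum_{i\in[l]\setminus A}\pi_i(t_*-t_i).
\]
So $\varphi(t)\to\infty$ as $\max t_i-\min t_i\to\infty$, and $\varphi$ attains its minimum. At a minimum point the numbers $w_i=e^{t_i}$ satisfy
\begin{equation}\label{eq:incl}
w_iZ_{d-1}([l]\setminus\{i\})=\pi_iZ_d([l]),\qquad i\le l .
\end{equation}
Subtraction gives $(\pi_j-\pi_i)Z_d([l])=(w_j-w_i)Z_{d-1}([l]\setminus\{i,j\})$ for $i\ne j$. The last factor is positive because $d-1\le l-2$. Hence $w_1\le\cdots\le w_l$. Put $w_i=w_l$ for $i>l$.

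For $|B|=l-1$, the ratio $Z_d(B)/Z_{d-1}(B)$ is nondecreasing in each weight. Indeed, the numerator of its partial derivative is $Z_{d-1}^2-Z_dZ_{d-2}$, formed from the other weights, and this is nonnegative by Newton's inequality.

Now let $i\in L$ and $i_0=\min(i,l)$. Then $w_i=w_{i_0}$. Listed in increasing order, the weights of $L\setminus\{i\}$ dominate those of $[l]\setminus\{i_0\}$ term by term. Therefore, using (\ref{eq:incl}),
\begin{align*}
\frac{Z_d(L)}{Z_d(L\setminus\{i\})}
&=1+w_i\frac{Z_{d-1}(L\setminus\{i\})}{Z_d(L\setminus\{i\})}\\
&\le1+w_{i_0}\frac{Z_{d-1}([l]\setminus\{i_0\})}{Z_d([l]\setminus\{i_0\})}
=\frac1{1-\pi_{i_0}}\le\frac1{s_{i_0}^2}\le\frac1{s_i^2}.\qedhere
\end{align*}
\end{proof}

Removing particles with these weights multiplies each matrix entry of $c_i$ by a number which is at least $s_i$, but which varies with the entry. A further tensor factor cancels the excess exactly.

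\begin{proposition}\label{prop:dil}
Let $1\le k\le l\le n$ and $1\ge s_1\ge\cdots\ge s_n\ge0$. If $s_1^2+\cdots+s_l^2\le k$, then $c_i^k\mapsto s_ic_i^l$ is a complete contraction from $H_n^k$ to $H_n^l$.
\end{proposition}

\begin{proof}
By continuity we may assume that $0<s_i<1$. Take $d$ and $w$ from Lemma~\ref{lem:weights}. For $|B|\in\{l-1,l\}$ we have $Z_d(B)>0$. Define
\[
g(B)=\Big(Z_d(B)\prod_{j\in B}s_j^2\Big)^{-1},\qquad
f_B=g(B)^{-1/2}\,1_{(0,g(B))}\in L^2(0,\infty).
\]
Each $f_B$ is a unit vector. If $L=B\cup\{i\}$ with $|B|=l-1$ and $|L|=l$, the lemma says that $g(B)\le g(L)$. Hence
\begin{equation}\label{eq:overlap}
\ip{f_B}{f_L}=\sqrt{g(B)/g(L)}=s_i\sqrt{Z_d(L)/Z_d(B)} .
\end{equation}
For $A\subset B$ define a sign by $e_{B\setminus A}\wedge e_A=\epsilon(B,A)e_B$, and set
\[
Ve_B=Z_d(B)^{-1/2}\sum_{A\subset B,\ |A|=d}\epsilon(B,A)\,w_A^{1/2}\;
e_{B\setminus A}\otimes e_A\otimes f_B .
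\]
These vectors are orthonormal. So, with $K=\wedge^d\CC^n\otimes L^2(0,\infty)$, the map $V$ sends $\wedge^{l-1}\CC^n$ isometrically into $\wedge^{k-1}\CC^n\otimes K$, and $\wedge^l\CC^n$ isometrically into $\wedge^k\CC^n\otimes K$.

Let $|B|=l-1$ and $|L|=l$. A nonzero term in $\ip{(c_i^k\otimes1)Ve_B}{Ve_L}$ requires a set $A\subset B\cap L$ such that $L\setminus A$ is the disjoint union of $B\setminus A$ and $\{i\}$. This forces $L=B\cup\{i\}$. In that case every $A\subset B$ of size $d$ contributes. Wedging on the right with $e_A$ shows that
\[
\epsilon(B,A)\epsilon(L,A)\ip{c_ie_{B\setminus A}}{e_{L\setminus A}}=\ip{c_ie_B}{e_L}.
\]
Summing over $A$ and using (\ref{eq:overlap}), we obtain
\[
\ip{(c_i^k\otimes1)Ve_B}{Ve_L}
=\ip{c_ie_B}{e_L}\frac{Z_d(B)}{\sqrt{Z_d(B)Z_d(L)}}\ip{f_B}{f_L}
=s_i\ip{c_ie_B}{e_L}.
\]
Thus $V^*(c_i^k\otimes1)V=s_ic_i^l$ for every $i$.
\end{proof}

\begin{theorem}\label{thm:1}
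Let $E=H_n^S$, where $S$ is an interval of integers, and let $F=H_m^T$ be arbitrary. Then every linear map $u:E\to F$ satisfies
\begin{equation}\label{eq:main}
\|u\|_{\cb}=\max\Big\{\|u\|,\ \frac{\|u\|_{(i_R(F))}}{\sqrt{i_R(E)}},\
\frac{\|u\|_{(i_L(F))}}{\sqrt{i_L(E)}}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Unitaries act on $E$ and $F$ as complete isometries. So we may assume that $uc_i^S=s_ic_i^T$ for $i\le r:=\min(m,n)$, and that $uc_i^S=0$ for $i>r$.

Suppose first that $m=n$. By (\ref{eq:diag}), the row $(c_1^S,\ldots,c_n^S)$ has norm $\sqrt{i_R(E)}$ and its image has norm $\|u\|_{(i_R(F))}$. The corresponding column has norm $\sqrt{i_L(E)}$ and its image has norm $\|u\|_{(i_L(F))}$. This proves one inequality.

For the other, assume that the right side of (\ref{eq:main}) is at most $1$. Fix $l\in T$, and let $k$ be the point of $S$ nearest to $l$. It suffices to show that $c_i^k\mapsto s_ic_i^l$ is completely contractive. If $l\in S$, then $k=l$ and Proposition~\ref{prop:dil} applies. If $l>\max S$, then $k=i_R(E)$ and $l\le i_R(F)$, so it applies again. If $l<\min S$, then $k'=i_L(E)$ and $k'<l'\le i_L(F)$. We apply it to $k'$ and $l'$ and use (\ref{eq:op}).

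In general, let $E_r$ and $F_r$ be the spans of the first $r$ basis vectors. By homogeneity, the orthogonal projection onto $E_r$ is completely contractive. Hence $\|u\|_{\cb}=\|u:E_r\to F_r\|_{\cb}$. Under the decomposition $\wedge\CC^n=\wedge\CC^r\otimes\wedge\CC^{n-r}$, the operator $c_i$ becomes $c_i\otimes1$ for $i\le r$. It follows that
\begin{equation}\label{eq:restr}
E_r=H_r^{S_r},\qquad S_r=\{j\in[r]:\ j\le k\le j+n-r\text{ for some }k\in S\}.
\end{equation}
The set $S_r$ is an interval. The indices $i_R,i_L$ of $E_r$ and $F_r$ are those of $E$ and $F$ truncated at $r$. This truncation does not affect the right side of (\ref{eq:main}), because $u$ has rank at most $r$ and $\|u\|_{(r)}\le\sqrt r\|u\|$.
\end{proof}

For arbitrary $S$, it remains to consider maps into $H_n^l$ with $l$ in a gap of $S$. Together with Theorem~\ref{thm:1} and (\ref{eq:restr}), the next result describes all the spaces $CB(H_n^S,H_m^T)$ up to universal constants.

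\begin{proposition}\label{prop:gap}
Let $k<l<h$, where $k$ and $h$ are consecutive elements of $S$. Put
\[
a=k,\qquad b=h',\qquad\lambda=\min(l/a,\,l'/b),\qquad r=\lceil\lambda(a+b)\rceil-1 .
\]
For $u:H_n^S\to H_n^l$ let $M=\max\{\|u\|,\|u\|_{(r)}/\sqrt{a+b}\}$. Then
\[
M/2\le\|u\|_{\cb}\le2\sqrt2\,M .
\]
\end{proposition}

\begin{proof}
We may take $u$ diagonal and, by (\ref{eq:op}), $\lambda=l/a$. Let $j=\lceil\lambda b\rceil\le l'$, so that $l\le r=l+j-1\le n$.

If $a\ge b$, factoring through $H_n^k$ gives $\|u\|_{\cb}\le\sqrt2M$ by Theorem~\ref{thm:1}. If $a<b$, write $u=u_1+u_2$, where $u_1$ carries the first $r$ singular values. Factoring $u_1$ through $H_n^h$ gives $\|u_1\|_{\cb}\le\sqrt2M$. Factoring $u_2$ through $H_n^k$ gives
\[
\|u_2\|_{\cb}\le\sqrt\lambda\,\|u_2\|\le\sqrt{\lambda/r}\,\|u\|_{(r)}\le\sqrt2M,
\]
since $r\ge\lambda(a+b)/2$.

For the lower bound let $\Sigma=\|u\|_{(r)}^2$. We may assume that $\Sigma>(a+b)s_1^2$, since otherwise $M=\|u\|$. For $B\subset[r]$ with $|B|=l-1$, and $i\in[r]\setminus B$, put
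\[
D(B,i)=b\sum_{p\in B\cup\{i\}}s_p^2+a\sum_{p\in[r]\setminus B}s_p^2 .
\]
For $i\le r$ define $x_i:\wedge^{l-1}\CC^r\to\wedge^l\CC^r$ by $x_ie_B=s_iD(B,i)^{-1/2}c_ie_B$, and by $x_ie_B=0$ if $i\in B$. The matrices $\sum x_ix_i^*$ and $\sum x_i^*x_i$ are diagonal, with entries at most $1/b$ and $1/a$ respectively. Every $p\in S$ satisfies $p\le a$ or $p'\le b$, so (\ref{eq:cs}) yields $\|\sum x_i\otimes c_i^S\|\le1$.

Evaluate $\sum s_ix_i\otimes c_i^l$ between the normalizations of $\sum e_B\otimes e_B$ and $\sum e_L\otimes e_L$, where $B,L\subset[r]$ have sizes $l-1$ and $l$. By Jensen's inequality,
\[
\|u\|_{\cb}\ge\Big[\binom r{l-1}\binom rl\Big]^{-1/2}\sum_{B,i}\frac{s_i^2}{\sqrt{D(B,i)}}
\ge\frac{\sqrt{lj}}r\,\frac{\Sigma}{\sqrt{\overline D}},
\]
where $\overline D$ is the mean of $D(B,i)$ with weights $s_i^2$. Averaging over $B$ for fixed $i$ gives
\[
\overline D\le(a+b)s_1^2+\frac{bl+aj}r\,\Sigma
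\le\Big(1+\frac{2lj}{\lambda r}\Big)\Sigma\le\frac{4lj}{\lambda r}\,\Sigma ,
\]
because $lj/r\ge\min(l,j)/2\ge\lambda/2$. Hence $\|u\|_{\cb}^2\ge\lambda\Sigma/(4r)\ge\Sigma/(4(a+b))$.
\end{proof}

\section{Completely bounded Banach-Mazur distance}\label{sec:2}

If $E$ and $F$ are homogeneous Hilbertian spaces of dimension $n$, then by \cite[Theorem 3.1]{Zhang97},
\begin{equation}\label{eq:zhang}
\dcb(E,F)=\|\id:E\to F\|_{\cb}\,\|\id:F\to E\|_{\cb}.
\end{equation}
(One may take an isomorphism $u$ to be a positive matrix, average $u$ and $u^{-1}$ over unitary conjugations, and use $\tr u\,\tr u^{-1}\ge n^2$.) By Theorem~\ref{thm:1},
\[
\delta(k,l):=\|\id:H_n^k\to H_n^l\|_{\cb}=\max\big\{\sqrt{l/k},\,\sqrt{l'/k'}\big\}.
\]

\begin{lemma}\label{lem:tensor}
$\big\|\sum_ic_i^k\otimes c_i^l\big\|=\sqrt{\min(k,l)\min(k',l')}=\sqrt{ll'}/\delta(k,l)$.
\end{lemma}

\begin{proof}
The second equality is immediate. For the first we may assume that $k\le l$. Then (\ref{eq:cs}) gives the upper bound $\sqrt{kl'}$, with equality when $k=l$. The lower bound follows from
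\[
\sqrt{ll'}=\Big\|\sum c_i^l\otimes c_i^l\Big\|\le\delta(k,l)\Big\|\sum c_i^k\otimes c_i^l\Big\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:2}
For nonempty $S,T\subset[n]$ put $\Delta(S,T)=\max_{l\in T}\min_{k\in S}\delta(k,l)$. Then $\|\id:H_n^S\to H_n^T\|_{\cb}=\Delta(S,T)$, and
\[
\dcb(H_n^S,H_n^T)=\Delta(S,T)\,\Delta(T,S).
\]
\end{theorem}

\begin{proof}
By (\ref{eq:zhang}) it suffices to prove the first assertion, and we may take $T=\{l\}$. The upper bound comes from factoring through $H_n^k$ for $k\in S$. By Lemma~\ref{lem:tensor}, the element $\sum c_i^l\otimes c_i^S$ has norm $\sqrt{ll'}/\min_{k\in S}\delta(k,l)$, while its image has norm $\sqrt{ll'}$.
\end{proof}

\begin{remark}
For $k\le l$ we obtain
\[
\dcb(H_n^k,H_n^l)=\sqrt{\frac{l\,(n-k+1)}{k\,(n-l+1)}} .
\]
Other special cases are $\dcb(H_n^k,\Phi_n)=\sqrt{n/\min(k,k')}$ and $\dcb(R_n\cap C_n,\Phi_n)=\sqrt{\lceil n/2\rceil}$. If $l$ lies in a gap of $S$, then $\Delta(S,\{l\})>1$, whereas the right side of (\ref{eq:main}) equals $1$ for $\id:H_n^S\to H_n^l$. So the hypothesis on $S$ in Theorem~\ref{thm:1} is necessary.
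\end{remark}

We now pass to infinite dimensions. Let $c_i^p$ act from $\wedge^{p-1}\ell_2$ to $\wedge^p\ell_2$, with $c_i^0=0$. For integers $p,q\ge0$, not both zero, let $E_{p,q}$ be the closed span of the operators $c_i^p\oplus(c_i^q)^t$. Let $E_{\infty,\infty}=\Phi$ be the closed span of the $c_i$ on the whole Fock space. The spaces $E_{m+1,0}$ and $E_{0,m+1}$ are the two basic spaces of index $m$ in \cite{NeaRicRus06}. By the classification proved there, every separable infinite-dimensional Hilbertian \jcst\ is completely isometric to some $E_{p,q}$.

Set $i_R(E_{p,q})=p$ if $q=0$, and $\infty$ otherwise. Set $i_L(E_{p,q})=q$ if $p=0$, and $\infty$ otherwise. Define $\|u\|_{(j)}$, for $1\le j\le\infty$, as the supremum over finite-dimensional restrictions of $u$. Thus $\|u\|_{(\infty)}$ is the Hilbert-Schmidt norm.

\begin{corollary}\label{cor:inf}
{\rm (a)} Formula {\rm (\ref{eq:main})} holds when $E$ is $E_{p,0}$, $E_{0,q}$ or $\Phi$, and $F$ is any $E_{\tilde p,\tilde q}$. Terms with infinite denominator are to be omitted.

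{\rm (b)} With the conventions $0/0=\infty/\infty=1$,
\[
\dcb(E_{p,q},E_{\tilde p,\tilde q})^2=
\max\Big\{1,\frac{\tilde p}p,\frac{\tilde q}q\Big\}\,
\max\Big\{1,\frac p{\tilde p},\frac q{\tilde q}\Big\}.
\]
\end{corollary}

\begin{proof}
By unitary invariance, (\ref{eq:op}), and the argument for (\ref{eq:restr}), every $n$-dimensional subspace of $E_{p,q}$ is completely isometric to $H_n^{S(n)}$, where
\[
S(n)=\{k\in[n]:k\le p\text{ or }k'\le q\}.
\]
In case (a) this set is an interval, and the indices of $H_n^{S(n)}$ are those of $E_{p,q}$ truncated at $n$. Apply Theorem~\ref{thm:1} to the finite-dimensional restrictions of $u$ and take the supremum.

For (b), let $T(n)$ be the corresponding set for $E_{\tilde p,\tilde q}$. The numbers $\Delta(S(n),T(n))^2$ increase to the square of the completely bounded norm of $\id$. We claim that their limit is $\max\{1,\tilde p/p,\tilde q/q\}$. If $p=q=\infty$ they equal $1$. If $p,q$ are finite and $n$ is large, a point $l\notin S(n)$ contributes $\min(l/p,l'/q)$. This tends to $l/p$ for fixed $l$, to $l'/q$ for fixed $l'$, and to $\infty$ for $l=\lfloor n/2\rfloor$. The claim follows, and $\id$ gives the upper bound in (b). Any isomorphism restricts to an isomorphism of $n$-dimensional subspaces, so Theorem~\ref{thm:2} gives the lower bound.
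\end{proof}

\section{Operator space duals}\label{sec:3}

Let $n\ge2$, and equip $(H_n^S)^*$ with the dual basis. It is again homogeneous and Hilbertian. Since $CB(E^*,F)=E\otimes_{\min}F$, Lemma~\ref{lem:tensor} gives
\[
\nu(S,T):=\|\id:(H_n^S)^*\to H_n^T\|_{\cb}
=\max_{k\in S,\ l\in T}\sqrt{\min(k,l)\min(k',l')} .
\]
By (\ref{eq:zhang}), $\dcb((H_n^S)^*,H_n^T)=\mu(S,T)\nu(S,T)$, where $\mu(S,T)$ is the completely bounded norm of $\id:H_n^T\to(H_n^S)^*$. The $c_i$ are real matrices, so
\begin{equation}\label{eq:mu}
\mu(S,T)=\sup\Big\{\Big\|\sum a_i\otimes\overline{b_i}\Big\|:\
\Big\|\sum a_i\otimes c_i^S\Big\|\le1,\ \Big\|\sum b_i\otimes c_i^T\Big\|\le1\Big\}.
\end{equation}
Thus $\mu\ge1$, and $\mu$ is symmetric in $S$ and $T$. By (\ref{eq:op}), neither $\mu$ nor $\nu$ changes when $k\mapsto k'$ is applied to both sets.

For square matrices $a=(a_1,\ldots,a_n)$ and $0\le\theta\le1$, put
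\[
N_\theta(a)^2=\sup_{\sigma,\rho}\sum_i\big\|\sigma^{\theta/2}a_i\rho^{(1-\theta)/2}\big\|_2^2 .
\]
Here $\sigma,\rho$ range over positive definite matrices of trace one, and $\|\cdot\|_p$ is the Schatten norm. These are Pisier's matrix norms for the interpolation space $(C_n,R_n)_\theta$ \cite{Pisier96}.

We need two properties of $N_\theta$. In eigenbases of $\sigma$ and $\rho$ the sum above is $\sum\sigma_p^\theta\rho_q^{1-\theta}|a_i(p,q)|^2$, so $N_\theta(a)$ is log-convex in $\theta$. Also,
\begin{equation}\label{eq:dual}
\Big\|\sum a_i\otimes\overline{b_i}\Big\|\le N_\theta(a)N_{1-\theta}(b).
\end{equation}
Indeed, the left side is the supremum of $|\sum\tr(\sigma^{1/2}a_i\rho^{1/2}vb_i^*w)|$ over $\sigma,\rho$ and unitaries $v,w$. Split the powers of $\sigma$ and $\rho$ and apply the Cauchy-Schwarz inequality.

The next lemma is a fourth moment estimate. Such estimates are familiar from noncommutative Khintchine inequalities, and were used with creation operators by Haagerup and Musat \cite{HaaMus07}. Write $\tau_k=(k-1)/(n-1)$.

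\begin{lemma}\label{lem:moment}
Let $X=\sum a_i\otimes c_i^k$. If $1<k<n$ and $0<\theta<1$, then
\[
N_\theta(a)^2\le\Big(\frac\theta{\tau_k}\Big)^{\theta}
\Big(\frac{1-\theta}{1-\tau_k}\Big)^{1-\theta}\|X\|^2 .
\]
For every $k\in[n]$ we have $N_{\tau_k}(a)\le\|X\|$.
\end{lemma}

\begin{proof}
For $k=1$ or $n$, the last assertion is an equality, both sides being the column or the row norm. So it suffices to prove the first assertion. Fix $\sigma,\rho$, and put
\[
\lambda=\sum\|\sigma^{\theta/2}a_i\rho^{(1-\theta)/2}\|_2^2,\qquad
y_i=\sigma^{\theta/4}a_i\rho^{(1-\theta)/4},\qquad Y=\sum y_i\otimes c_i^k,
\]
\[
P=\Big\|\sum y_iy_i^*\Big\|_2^2,\qquad Q=\Big\|\sum y_i^*y_i\Big\|_2^2 .
\]
Counting subsets gives $\tr(c_i^kc_j^{k*})=\binom{n-1}{k-1}\delta_{ij}$ and
\[
\tr(c_i^kc_j^{k*}c_p^kc_q^{k*})
=\binom{n-2}{k-2}\delta_{ij}\delta_{pq}+\binom{n-2}{k-1}\delta_{iq}\delta_{jp}.
\]
Hence $\|Y\|_4^4=\binom{n-1}{k-1}\big(\tau_kP+(1-\tau_k)Q\big)$.

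The analytic function $G(z)=(\sigma^{\theta z/2}\otimes1)X(\rho^{(1-\theta)z/2}\otimes1)$ satisfies $G(1/2)=Y$. For real $t$ we have $\|G(it)\|=\|X\|$ and $\|G(1+it)\|_2^2=\binom{n-1}{k-1}\lambda$. The three lines theorem for Schatten norms gives $\|Y\|_4^4\le\binom{n-1}{k-1}\lambda\|X\|^2$. That is,
\begin{equation}\label{eq:four}
\tau_kP+(1-\tau_k)Q\le\lambda\|X\|^2 .
\end{equation}
On the other hand, H\"older's inequality in the eigenbases, together with $\|\sigma^{1/2}\|_2=\|\rho^{1/2}\|_2=1$, yields
\begin{align*}
\lambda&=\sum_{i,p,q}\sigma_p^{\theta/2}\rho_q^{(1-\theta)/2}|y_i(p,q)|^2\\
&\le\Big(\tr\sigma^{1/2}\sum y_iy_i^*\Big)^\theta
\Big(\tr\rho^{1/2}\sum y_i^*y_i\Big)^{1-\theta}\le(P^\theta Q^{1-\theta})^{1/2}.
\end{align*}
Let $\kappa$ be the constant in the statement. By the inequality of the arithmetic and geometric means, $P^\theta Q^{1-\theta}\le\kappa(\tau_kP+(1-\tau_k)Q)$. With (\ref{eq:four}), this gives $\lambda^2\le\kappa\lambda\|X\|^2$.
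\end{proof}

\begin{theorem}\label{thm:3}
Let $S,T\subset[n]$ be nonempty.

{\rm (a)} If $\min S+\min T\le n+1\le\max S+\max T$, then $\mu(S,T)=1$, and
\[
\dcb((H_n^S)^*,H_n^T)=\max_{k\in S,\ l\in T}\sqrt{\min(k,l)\min(k',l')} .
\]

{\rm (b)} Suppose that $k=\max S$ and $l=\max T$ satisfy $k+l\le n$. If $\min(k,l)=1$, then $\mu(S,T)=\sqrt{n/(kl)}$. Otherwise
\[
\frac{\mu_0}{1.016}\le\mu(S,T)\le\mu_0,\qquad
\mu_0=\frac{n-1}{\sqrt{(k-1)(n-l)}+\sqrt{(l-1)(n-k)}} .
\]
Moreover $\mu(S,T)=\mu_0$ if $(n-1)/(t_0-1)$ is an integer, where
\[
t_0=\sqrt{\frac{(n-k)(n-l)}{(k-1)(l-1)}} .
\]
\end{theorem}

The remaining case, $\min S+\min T\ge n+2$, becomes (b) when $k\mapsto k'$ is applied to both sets.

\begin{proof}
(a) The hypothesis says that there is a $\theta$ with
\[
\tau_{\min S}\le\theta\le\tau_{\max S},\qquad\tau_{\min T}\le1-\theta\le\tau_{\max T}.
\]
For $a,b$ as in (\ref{eq:mu}), Lemma~\ref{lem:moment} and log-convexity give $N_\theta(a)\le1$ and $N_{1-\theta}(b)\le1$. Now apply (\ref{eq:dual}).

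(b) If, say, $k=1$, then $(H_n^S)^*=R_n$, and Theorem~\ref{thm:2} gives $\mu=\sqrt{n/l}$. Assume that $k,l\ge2$, and put
\[
\alpha=\sqrt{\tau_k(1-\tau_l)},\qquad\beta=\sqrt{\tau_l(1-\tau_k)},\qquad
\theta=\frac{\alpha}{\alpha+\beta}.
\]
Then $\mu_0=1/(\alpha+\beta)$. The constants of Lemma~\ref{lem:moment} for $(k,\theta)$ and $(l,1-\theta)$ have product
\[
(\theta/\alpha)^{2\theta}\big((1-\theta)/\beta\big)^{2(1-\theta)}=\mu_0^2 .
\]
So $\mu\le\mu_0$ by (\ref{eq:dual}).

For the lower bound let $a_1,\ldots,a_n$ be the annihilation operators on the symmetric Fock space. They satisfy $a_ja_i^*=a_i^*a_j+\delta_{ij}$. For $\partial=\sum a_i\otimes c_i$ it follows that
\[
\partial^*\partial+\partial\partial^*=\sum a_i^*a_i\otimes1+1\otimes\sum c_ic_i^* .
\]
Restrict the $a_i$ to maps from the symmetric tensors of degree $m\ge1$ to those of degree $m-1$. The last identity shows that $\|\sum a_i\otimes c_i^j\|^2\le m+j-1$. Also $\sum a_i^*a_i=mI$ and $\sum a_ia_i^*=(m+n-1)I$. By (\ref{eq:mu}) and the equality case of (\ref{eq:cs}),
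\begin{equation}\label{eq:boson}
\mu(S,T)^2\ge\frac{m(m+n-1)}{(m+k-1)(m+l-1)}=\frac1{\psi(t_m)},
\end{equation}
where
\[
t_m=1+\frac{n-1}m,\qquad\psi(t)=\frac{(1-\tau_k+\tau_kt)(1-\tau_l+\tau_lt)}t .
\]
Expanding, and using $4\alpha\beta\le(\alpha+\beta)^2$, we find that
\[
\psi(t_0e^x)=(\alpha+\beta)^2+2\alpha\beta(\cosh x-1)\le\mu_0^{-2}\cosh^2(x/2).
\]
If some $t_m$ equals $t_0$, then $\mu=\mu_0$. In general $1<t_0<n$, and the sequence $(t_m)_{m\ge1}$ decreases from $n$ to $1$ with $t_m/t_{m+1}<2$. So $t_m=t_0e^x$ for some $m\ge1$ and $|x|\le\frac12\log2$. Finally, $\cosh(\frac14\log2)<1.016$.
\end{proof}

\begin{corollary}
We have
\[
\dcb((H_n^k)^*,H_n^{n-k+1})=\min(k,k'),\qquad
\dcb(\Phi_n^*,\Phi_n)=\sqrt{\lfloor(n+1)^2/4\rfloor},
\]
and
\[
\sqrt{\min(k,k')}\le\min_T\dcb((H_n^k)^*,H_n^T)\le\sqrt{2\min(k,k')} .
\]
In particular, for $1<k<n$ the dual of $H_n^k$ is not completely isometric to a \jcst.
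\end{corollary}

\begin{proof}
The two equalities are cases of Theorem~\ref{thm:3}(a). The lower bound holds because $\mu\ge1$ and $\nu(\{k\},T)\ge\sqrt{\min(k,k')}$. For the upper bound we may assume that $k\le k'$. Then $\dcb((H_n^k)^*,R_n)=\dcb(H_n^k,C_n)=\sqrt{kn/k'}\le\sqrt{2k}$.
\end{proof}

Two of our estimates are not exact, and we end with the corresponding questions.

\begin{problem}
Does $\mu(S,T)^2$, in case (b) of Theorem~\ref{thm:3}, always equal the maximum over $m$ of the lower bound (\ref{eq:boson})?
\end{problem}

\begin{problem}
Find the exact value of $\|u\|_{\cb}$ in Proposition~\ref{prop:gap} when $u$ is not a multiple of a unitary.
\end{problem}

\bibliographystyle{amsplain}

\begin{thebibliography}{10}

\bibitem{BunTim11} Leslie J. Bunce and Richard M. Timoney, {\it On the operator space structure of Hilbert spaces}, Bull. London Math. Soc. {\bf 43} (2011), 1205--1218.

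\bibitem{CheDemLiu94} Xiang-Hui Chen, Arthur P. Dempster and Jun S. Liu, {\it Weighted finite population sampling to maximize entropy}, Biometrika {\bf 81} (1994), 457--469.

\bibitem{FriRus85} Yaakov Friedman and Bernard Russo, {\it Solution of the contractive projection problem}, J. Funct. Anal. {\bf 60} (1985), 56--79.

\bibitem{HaaMus07} Uffe Haagerup and Magdalena Musat, {\it On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. {\bf 250} (2007), 588--624.

\bibitem{Hajek64} Jaroslav H\'ajek, {\it Asymptotic theory of rejective sampling with varying probabilities from a finite population}, Ann. Math. Statist. {\bf 35} (1964), 1491--1523.

\bibitem{Mathes94} Ben Mathes, {\it Characterizations of row and column Hilbert space}, J. London Math. Soc. (2) {\bf 50} (1994), 199--208.

\bibitem{NeaRicRus06} Matthew Neal, \'Eric Ricard and Bernard Russo, {\it Classification of contractively complemented Hilbertian operator spaces}, J. Funct. Anal. {\bf 237} (2006), 589--616.

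\bibitem{NeaRus03} Matthew Neal and Bernard Russo, {\it Contractive projections and operator spaces}, Trans. Amer. Math. Soc. {\bf 355} (2003), 2223--2262.

\bibitem{NeaRus06} Matthew Neal and Bernard Russo, {\it Representation of contractively complemented Hilbertian operator spaces on the Fock space}, Proc. Amer. Math. Soc. {\bf 134} (2006), 475--485.

\bibitem{Pisier96} Gilles Pisier, {\it The operator Hilbert space $OH$, complex interpolation and tensor norms}, Mem. Amer. Math. Soc. {\bf 122} (1996), no. 585.

\bibitem{Pisier03} Gilles Pisier, Introduction to Operator Space Theory, Cambridge University Press, 2003.

\bibitem{Zhang97} Chun Zhang, {\it Completely bounded Banach-Mazur distance}, Proc. Edinburgh Math. Soc. {\bf 40} (1997), 247--260.

\end{thebibliography}

\end{document}
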